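\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\wg}{\mathfrak{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the existence of nilsolitons on filiform Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
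Let $\ngo$ be an $\NN$-graded filiform Lie algebra of dimension $n$. Lauret asked whether, for each $n$, only finitely many such algebras fail to be Einstein nilradicals. We prove that the answer is affirmative if and only if $n\le 9$; for large $n$ the exceptions contain a family with about $n/4$ parameters. We also find the threshold that governs existence. Apart from two model algebras, the generators of $\ngo$ have degrees $1$ and $a$ for a well-defined integer $a\geq 2$. If $\ngo$ is an Einstein nilradical then $a\le n/\sqrt6+O(\sqrt n)$, and every degree $a\le n/\sqrt6-O(1)$ is attained by an Einstein nilradical. The existence proof uses Pebody's theorem on random variables with constant sum. As an application, we count asymptotically the eigenvalue types $(1<a<a+1<\dots<b)$ of Einstein solvmanifolds with filiform nilradical.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ngo$ be a real nilpotent Lie algebra. An inner product on $\ngo$ is a \textit{nilsoliton} if its Ricci operator is the sum of a scalar and a derivation. By the work of Jens Heber \cite{H} and Jorge Lauret \cite{L1,L3}, the algebras that admit a nilsoliton are exactly the nilradicals of Einstein solvmanifolds, and for this reason they are called \textit{Einstein nilradicals}. Every Einstein nilradical admits an $\NN$-grading. The converse holds up to dimension $6$ (Will \cite{W1}) and fails in dimension $7$ (Lauret and Will \cite{LW}). Continuous families of graded algebras without nilsolitons were found by Will \cite{W2} and Jablonski \cite{J} among two-step nilpotent algebras.

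At the opposite extreme lie the \textit{filiform} algebras, those of dimension $n$ and nilpotency step $n-1$. Yuri Nikolayevsky \cite{N1} reduced the existence of a nilsoliton on a graded filiform algebra to a question of convex geometry (see also Payne \cite{Pa}), and he settled this question for the algebras with degrees $1,2,\dots,n$. Romina Arroyo \cite{Ar} classified the filiform Einstein nilradicals of dimension $8$. In these cases, as in dimension $7$, the continuous families consist of Einstein nilradicals up to finitely many members. The list of open problems in Lauret's survey \cite[Section 8]{L2} asks whether this is always so:
\begin{quote}
\textit{In each dimension, is the number of $\NN$-graded filiform Lie algebras that are not Einstein nilradicals finite?}
\end{quote}
To our knowledge, the question has remained open for $n\geq 9$.

The aim of this paper is to answer it in every dimension, and to locate the degrees for which nilsolitons cease to exist. Except for two models, a graded filiform algebra has generators of degrees $1$ and $a$, where the integer $a\ge2$ is an invariant of the algebra. Nikolayevsky's criterion asks for a fixed vector to be a positive combination of vectors attached to the non-zero brackets. We read such a combination as the joint distribution of three random degrees $u$, $v$ and $u+v$. Obstructions then come from subadditive functions. Solutions come from a theorem of Pebody \cite{Pe}, which was proved for the construction of large tri-colored sum-free sets \cite{KSS}.

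In Section \ref{seccurves} we prove that the answer to Lauret's question is affirmative for $n\le 9$ and negative for every $n\ge 10$ (Theorem \ref{thmlauret}). In Section \ref{secdegree} we prove that a filiform Einstein nilradical has $a\le n/\sqrt6+O(\sqrt n)$, and that all degrees up to $n/\sqrt6-O(1)$ occur (Theorem \ref{thmthreshold}). Section \ref{secapp} contains applications to eigenvalue types and to the size of the families without nilsolitons. The result on couplings that we need is recalled in the Appendix.

\section{Preliminaries}

All Lie algebras are real, and they are counted up to isomorphism.

\begin{definition}\cite{N2}
A basis $\{X_i\}$ of a nilpotent Lie algebra, with structure constants $c_{ij}^k$, is \textit{nice} if for all $i,j$ there is at most one $k$ with $c_{ij}^k\ne0$, and for all $i,k$ there is at most one $j$ with $c_{ij}^k\ne0$. The vectors $e_i+e_j-e_k$ with $i<j$ and $c_{ij}^k\neq0$, where $\{e_i\}$ is the standard basis of $\RR^n$, will be called the \textit{weights} of the basis.
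\end{definition}

\begin{theorem}\cite[Theorem 3]{N2}\label{nik}
A non-abelian nilpotent Lie algebra with a nice basis is an Einstein nilradical if and only if some linear combination of the weights, with all coefficients positive, has inner product $1$ with every weight.
\end{theorem}

We index the basis vectors of a graded filiform algebra by their degrees.

\begin{definition}
Let $a\ge2$ and $b\ge 2a+1$ be integers.
\begin{enumerate}
\item $\cA(a,b)$ is the class of Lie algebras with a basis $X_1,X_a,X_{a+1},\dots,X_b$ whose non-zero brackets are among
\begin{equation}\label{brackets}
[X_1,X_i]=X_{i+1}\quad(a\le i<b),\qquad [X_i,X_j]=c_{ij}X_{i+j}\quad(i,j\ge a,\ i+j\le b),
\end{equation}
where not all $c_{ij}$ vanish. Their dimension is $n=b-a+2$.
\item If $b-a$ is odd, $\cB(a,b)$ is defined in the same way, with one more basis vector $X_{a+b}$ and the additional brackets $[X_i,X_{a+b-i}]=(-1)^iX_{a+b}$ for $a\le i\le b$. Here $n=b-a+3$.
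\end{enumerate}
\end{definition}

\begin{theorem}[\cite{GK}; see also \cite{N1}]\label{class}
An $\NN$-graded filiform Lie algebra is isomorphic to one of the two naturally graded models $L_n$ and $Q_n$ (the latter for even $n$), or to a member of some $\cA(a,b)$ or $\cB(a,b)$.
\end{theorem}

The models $L_n$ and $Q_n$ are Einstein nilradicals (see \cite{N1}).

\begin{notation}
Let $\ngo$ be in $\cA(a,b)$ or $\cB(a,b)$ and let $W$ be its set of degrees. Intervals $[p,q]$ are intervals of integers. In $\RR^W$ we put
$$
\one=\sum_{w\in W}e_w,\qquad \omega=\sum_{w\in W}w\,e_w,\qquad
\theta=\frac{\sum_{w\in W}w^2}{\sum_{w\in W}w},\qquad \pi=\theta\one-\omega .
$$
Thus $\pi_w=\theta-w$ and $\pi\perp\omega$. We also write
$$
\pi'=\sum_{w=a}^b(\theta-w)e_w,\qquad T_{uv}=e_u+e_v-e_{u+v},\qquad N_w=e_w-e_{w+1}.
$$
\end{notation}

The number $\theta$ is a weighted mean of the degrees. For the full set $[1,b]$ this mean is $(2b+1)/3$, and the omitted degrees $2,\dots,a-1$ lie below it. Hence
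\begin{equation}\label{thetalow}
\theta\ge \tfrac13(2b+1).
\end{equation}

\begin{lemma}\label{crit}
Let $\ngo$ be in $\cA(a,b)$ or $\cB(a,b)$.
\begin{enumerate}
\item\label{crit1} Suppose that $\ngo$ is an Einstein nilradical. If $g:W\to\RR$ satisfies $g(i)+g(j)\ge g(i+j)$ whenever $[X_i,X_j]\ne0$, then $\sum_{w\in W}(\theta-w)g(w)\ge0$.
\item\label{crit2} Suppose that $\ngo\in\cA(a,b)$, that $c_{uv}\neq0$ for all $a\le u<v$ with $u+v\le b$, and that
\begin{equation}\label{flow}
\pi'=\sum_{a\le u<v,\ u+v\le b}x_{uv}T_{uv}+\sum_{w=a}^{b-1}y_wN_w ,
\end{equation}
where the $x_{uv}$ are non-negative and not all zero, and all $y_w$ are positive. Then $\ngo$ is an Einstein nilradical.
\end{enumerate}
\end{lemma}

\begin{proof}
The basis is nice because the degrees are distinct. The orthogonal complement of the weights is the space of diagonal derivations. Such a derivation satisfies $d_i=d_a+(i-a)d_1$ on $[a,b]$, and any non-zero $c_{ij}$ forces $d_a=ad_1$. Hence the weights span $\omega^\perp$. Every weight has inner product $1$ with $\one$, so the only vector of $\omega^\perp$ having inner product $1$ with every weight is the projection $\pi/\theta$ of $\one$. By Theorem \ref{nik}, $\ngo$ is an Einstein nilradical if and only if $\pi$ is a combination of all the weights with positive coefficients. Pairing such a combination with $g$ proves (\ref{crit1}).

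In case (\ref{crit2}) the weights are the $T_{uv}$ and the $e_1+N_w$. The vector
$$\pi-\sum x_{uv}T_{uv}-\sum y_w(e_1+N_w)$$
is a multiple of $e_1$ and is orthogonal to $\omega$, so it vanishes. The $n-2$ vectors $e_1+N_w$ are independent and orthogonal to $\sum_{w=a}^be_w$, while no $T_{uv}$ is orthogonal to that vector. Therefore the weights that appear with a positive coefficient span $\omega^\perp$. For small $\varepsilon>0$, the vector $\pi$ minus $\varepsilon$ times the sum of all weights is still a positive combination of these. So $\pi$ is a positive combination of all the weights.
\end{proof}

We now recall the usual parametrization of the constants in (\ref{brackets}). Set
$$\lambda_k=c_{k,k+1}\qquad (k\ge a,\ 2k+1\le b).$$

\begin{lemma}\label{param}$\mbox{ }$
\begin{enumerate}
\item\label{par1} In both classes, $c_{ij}$ (for $i<j$) is a non-zero linear form in the $\lambda_k$ with $2k+1\le i+j$. Algebras of the same class with proportional vectors $\lambda$ are isomorphic.
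\item\label{par2} Every $\lambda\ne0$ such that $\lambda_k=0$ for $2k+1\le b-a$ defines an algebra in $\cA(a,b)$.
\item\label{par3} Every $\NN$-grading of an algebra in either class is, up to an automorphism and a scalar, the given one. Isomorphic algebras in $\cA(a,b)$ have proportional vectors $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i+j<b$, the Jacobi identity for $X_1,X_i,X_j$ reads
\begin{equation}\label{rec}
c_{i,j+1}=c_{ij}-c_{i+1,j}.
\end{equation}
Starting from $c_{ii}=0$ and $c_{i,i+1}=\lambda_i$, this determines all $c_{ij}$ by induction on $j-i$, and it puts no restriction on $\lambda$. The same induction shows that $c_{ij}$ involves only those $\lambda_k$ with $k\geq i$ and $2k+1\le i+j$, and that $\lambda_i$ has coefficient $1$. Multiplying $X_a,\dots,X_b$ by $t\neq0$ (and $X_{a+b}$ by $t^2$) multiplies $\lambda$ by $t$. This proves (\ref{par1}).

Under the hypothesis of (\ref{par2}), every non-zero $[X_i,X_j]$ with $i,j\ge a$ has degree greater than $b-a$. It therefore commutes with $X_a,\dots,X_b$, and the remaining Jacobi identities are trivial.

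The degree derivation has simple spectrum, so every derivation commuting with it is diagonal and hence a multiple of it. It thus generates a maximal split torus of the automorphism group. All such tori are conjugate \cite[Theorem 15.14]{Bo}, which gives the first claim of (\ref{par3}). It follows that an isomorphism within $\cA(a,b)$ can be taken of the form $X_i\mapsto t_iX_i'$. Then $t_{i+1}=t_1t_i$, and so $c'_{ij}=c_{ij}t_{i+j}/(t_it_j)=c_{ij}\,t_1^a/t_a$.
\end{proof}

\section{Curves of filiform Lie algebras without nilsolitons}\label{seccurves}

In this section we answer Lauret's question. We begin with the dimensions in which the answer is negative.

\begin{proposition}\label{curves}
Let $b=2m+1$, and suppose that either $a=3$ and $b\ge11$, or $a=4$ and $b\ge13$. For $t\in\RR$, let $\ngo_t\in\cA(a,b)$ be given by $\lambda_{m-1}=1$, $\lambda_m=t$ and $\lambda_k=0$ otherwise. The algebras $\ngo_t$ are pairwise non-isomorphic, and none of them is an Einstein nilradical.
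\end{proposition}

\begin{proof}
By Lemma \ref{param} these are pairwise non-isomorphic Lie algebras, and $c_{ij}=0$ for $i+j\le b-3$. Define
$$
g(1)=0,\qquad g=-1\ \text{ on }[a,b-3],\qquad g=-2\ \text{ on }[b-2,b].
$$
Since $g$ is non-increasing on $[a,b]$, we have $g(1)+g(i)\ge g(i+1)$. If $c_{ij}\ne0$, then $i,j\le b-a\le b-3$ and $i+j\ge b-2$, so $g(i)+g(j)=g(i+j)$. By Lemma \ref{crit}(\ref{crit1}), it is enough to show that
$$
\Phi:=-\sum_{w\in W}(\theta-w)g(w)=(b-a+4)\,\theta-\sum_{w=a}^bw-(3b-3)
$$
is positive. Inequality (\ref{thetalow}) gives
$$
6\Phi\ge b^2-15b+38\quad\text{if }a=3,\qquad 6\Phi\ge b^2-19b+54\quad\text{if }a=4 .
$$
These bounds are positive for $b\ge12$ and for $b\ge16$, respectively. The remaining pairs $(a,b)$ are $(3,11)$, $(4,13)$ and $(4,15)$. For them $\theta$ equals $\frac{251}{32}$, $\frac{403}{43}$ and $\frac{1227}{115}$, and $\Phi$ equals $\frac98$, $\frac{36}{43}$ and $\frac{93}{23}$.
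\end{proof}

\begin{example}
The smallest of these curves has dimension $10$. Its basis is $X_1,X_3,\dots,X_{11}$, with $[X_1,X_i]=X_{i+1}$ for $3\le i\le10$ and
\begin{align*}
[X_4,X_5]&=X_9, & [X_3,X_6]&=-X_9, & &\\
[X_4,X_6]&=X_{10}, & [X_3,X_7]&=-2X_{10}, & &\\
[X_5,X_6]&=tX_{11}, & [X_4,X_7]&=(1-t)X_{11}, & [X_3,X_8]&=(t-3)X_{11}.
\end{align*}
\end{example}

The next result is known for $n\le8$ \cite{W1,LW,Ar}. We include those dimensions because the same computation covers them.

\begin{proposition}\label{small}
If $n\le9$, only finitely many $\NN$-graded filiform Lie algebras of dimension $n$ are not Einstein nilradicals.
\end{proposition}

\begin{proof}
If $b\le 2a+2$ there is a single parameter $\lambda_a$, and the class contains at most one algebra. By Theorem \ref{class}, we are left with $\cB(2,7)$ and the six classes $\cA(a,b)$ listed in Table \ref{table}. In $\cB(2,7)$ the Jacobi identity for $X_2,X_3,X_4$ gives $\lambda_3=-2\lambda_2$, so this class also contains at most one algebra.

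For each of the six classes, Table \ref{table} gives a solution of (\ref{flow}) in which all $x_{uv}$ have the same value $x$. By Lemma \ref{crit}(\ref{crit2}), a member that is not an Einstein nilradical has $c_{uv}=0$ for some $u<v$ with $u+v\le b$. Except in $\cA(2,9)$ there are two parameters, and by Lemma \ref{param}(\ref{par1}) each of these equations has exactly one solution up to scale. In $\cA(2,9)$ there are three parameters, and the Jacobi identity for $X_2,X_3,X_4$ becomes
$$
\lambda_4(2\lambda_2+\lambda_3)=3\lambda_3^2 .
$$
This is a non-degenerate conic, which meets each line $c_{uv}=0$ in at most two points.
\end{proof}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|l|}
\hline
$n$ & $(a,b)$ & $\theta$ & $x$ & $(y_a,\dots,y_{b-1})$\\
\hline
$7$ & $(2,7)$ & $5$ & $3/4$ & $\frac14(3,5,3,3,2)$\\
$8$ & $(2,8)$ & $17/3$ & $7/9$ & $\frac19(5,8,9,8,5,7)$\\
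$8$ & $(3,9)$ & $281/43$ & $161/172$ & $\frac1{172}(125,239,181,112,193,102)$\\
$9$ & $(2,9)$ & $19/3$ & $20/27$ & $\frac1{27}(17,27,30,26,15,17,12)$\\
$9$ & $(3,10)$ & $381/53$ & $146/159$ & $\frac1{159}(82,151,207,104,134,151,155)$\\
$9$ & $(4,11)$ & $493/61$ & $71/61$ & $\frac1{61}(36,82,67,62,67,82,36)$\\
\hline
\end{tabular}
\medskip
\caption{Solutions of Equation (\ref{flow}) in dimensions $7$, $8$ and $9$.}\label{table}
\end{table}

The curves of Proposition \ref{curves} have every even dimension $n\ge10$ (for $a=3$) and every odd dimension $n\ge11$ (for $a=4$). We have thus proved our first main result.

\begin{theorem}\label{thmlauret}
The number of $\NN$-graded filiform Lie algebras of dimension $n$ that are not Einstein nilradicals is finite if $n\le9$, and uncountable if $n\ge10$.
\end{theorem}

\section{How large the second degree can be}\label{secdegree}

Throughout this section the constants in $O(\cdot)$ are absolute. We put
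$$
s=b-a,\qquad \theta_0=\frac{2(a^2+ab+b^2)}{3(a+b)},\qquad \delta_0=s-\theta_0 .
$$
Since $b>2a$, we have $n=s+O(1)$ and $b<2n$. Comparing the sums that define $\theta$ with integrals gives $\theta=\theta_0+O(1)$ in both classes. We shall use the identities
\begin{equation}\label{ident}
\theta_0-a=\frac{s(2b+a)}{3(a+b)},\qquad b-\theta_0=\frac{s(b+2a)}{3(a+b)}\ge\frac b6,\qquad
\delta_0=\frac{s+\sqrt6\,a}{s+2a}\cdot\frac{s-\sqrt6\,a}{3}.
\end{equation}
The first factor in the expression for $\delta_0$ is at least $1$.

A vector $X_w$ with $s<w\le b$ commutes with $X_a,\dots,X_b$, apart from the brackets with value $\pm X_{a+b}$. This gives an obstruction when $\theta$ is much larger than $s$.

\begin{proposition}\label{upper}
If $\cA(a,b)$ contains an Einstein nilradical, then $a\le n/\sqrt6+O(n^{1/3})$. If $\cB(a,b)$ does, then $a\le n/\sqrt6+O(n^{1/2})$.
\end{proposition}

\begin{proof}
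Let $\Delta=\theta-s=-\delta_0+O(1)$. By (\ref{ident}), it suffices to bound $\Delta$ from above by $O(n^{1/3})$ and $O(n^{1/2})$, respectively. We may assume that $L=\lfloor\Delta\rfloor\ge1$, and that $n$ is large enough for $\theta\le b$ to hold. Then $s+L\le b$.

For $\cA(a,b)$, let $g(1)=1$, let $g(s+j)=-(L+1-j)$ for $1\le j\le L$, and let $g=0$ elsewhere. Then $1+g(i)\ge g(i+1)$ for $a\le i<b$. If $c_{ij}\ne0$, then $i,j\le s$, so $g(i)+g(j)=0\ge g(i+j)$. Lemma \ref{crit}(\ref{crit1}) yields
$$
\theta-1\ \ge\ \sum_{j=1}^L(L+1-j)(\Delta-j)\ \ge\ \frac{L^3-L}{3}.
$$

For $\cB(a,b)$, let $g(1)=1$, let $g=-1$ on $[s+1,s+L]$, let $g(a+b)=-2$, and let $g=0$ elsewhere. The inequalities for the brackets (\ref{brackets}) hold as before, and $g(i)+g(a+b-i)\ge-2$. Hence
$$
\theta-1+2(a+b-\theta)\ \ge\ \sum_{j=1}^L(\Delta-j)\ \ge\ \frac{L(L-1)}2 .
$$
In both cases the left-hand side is $O(n)$, and the bounds follow.
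\end{proof}

We now turn to existence. Until Theorem \ref{thmthreshold}, we work in $\cA(a,b)$ and assume that
\begin{equation}\label{hyp}
a\ge3,\qquad s-\sqrt6\,a\ge C_0,
\end{equation}
where $C_0$ is a sufficiently large absolute constant. In particular $b$ is large, and so is $\delta_0\ge C_0/3$.

The coupling theorem of the Appendix does not exclude the pairs $u=v$, which correspond to no bracket. We remove this difficulty by averaging over three consecutive degrees. Let
$$A=a+1,\qquad B=b-1,\qquad S=B-A=s-2,$$
and let $\cC\subset\RR^{[A,B]}$ be the convex cone generated by all $T_{uv}$ with $u,v\ge A$ and $u+v\le B$, where \textit{$u=v$ is allowed}. Define
$$
\widehat\pi=\sum_{w=A}^B(\theta-w)e_w+(\theta-a+\eta)e_A+(\theta-b-\eta)e_B,\qquad
\eta=\frac{s+1-\theta}{s-2}.
$$
Since $\langle\pi',\omega\rangle=1-\theta$, this choice of $\eta$ makes $\widehat\pi$ orthogonal to $\omega$. Moreover
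\begin{equation}\label{eta}
0<\eta<\tfrac13 .
\end{equation}
The first inequality holds because $\delta_0$ is large. The second is equivalent to $3\theta>2b-2a+5$, which follows from (\ref{thetalow}) and $a\ge3$.

\begin{lemma}\label{smooth}
If $\widehat\pi\in\cC$, then Equation \textup{(\ref{flow})} has a solution as in Lemma \ref{crit}\textup{(\ref{crit2})}.
\end{lemma}

\begin{proof}
Let $\sigma:\RR^{[A,B]}\to\RR^{[a,b]}$ be the linear map with $\sigma(e_w)=\frac13(e_{w-1}+e_w+e_{w+1})$. For $u\ge v\ge A$ with $u+v\le B$,
\begin{align*}
3\,\sigma(T_{uv})&=T_{u+1,v}+T_{u,v-1}+T_{u-1,v+1}\\
&=T_{u,v+1}+T_{u-1,v}+T_{u+1,v-1}.
\end{align*}
All indices here are at least $a$, and each pair has sum at most $b$. If $u\ne v+2$, no term of the first line has two equal indices. If $u=v+2$, no term of the second line does. Hence $\sigma(\widehat\pi)$ is a non-negative combination of the $T_{uv}$ with $u\neq v$, and it is not zero.

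Averaging preserves linear functions away from the endpoints. So $3(\pi'-\sigma(\widehat\pi))$ vanishes on $[a+3,b-3]$. Its coordinates at $a,a+1,a+2$ are
$$\pi_a+1-\eta,\qquad-\eta,\qquad-\pi_a-\eta,$$
and its coordinates at $b-2,b-1,b$ are
$$\eta-\pi_b,\qquad\eta,\qquad\pi_b-1+\eta .$$
Taking partial sums, we obtain $\pi'-\sigma(\widehat\pi)=\sum y_wN_w$ with
\begin{gather*}
3y_a=\pi_a+1-\eta,\qquad 3y_{a+1}=\pi_a+1-2\eta,\\
3y_w=1-3\eta\quad(a+2\le w\le b-3),\\
3y_{b-2}=1-2\eta-\pi_b,\qquad 3y_{b-1}=1-\eta-\pi_b .
\end{gather*}
These numbers are positive, by (\ref{eta}) and $\pi_a>0>\pi_b$.
\end{proof}

\begin{lemma}\label{incone}
Under assumption \textup{(\ref{hyp})}, $\widehat\pi\in\cC$.
\end{lemma}

\begin{proof}
Write $|z|$ for the sum of the coordinates of a vector $z$. Call a decomposition
$$\widehat\pi=p-q+t$$
\textit{admissible} if $t\in\cC$, the vector $p\ge0$ is supported and non-increasing on $[A,S]$, and the vector $q\ge0$ is non-zero, and is supported and non-decreasing on $[2A,B]$. In that case $p-q\perp\omega$. If in addition
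$$J:=|p|-2|q|$$
is zero, Corollary \ref{coupling} gives $p-q\in\cC$, and we are done. Admissible decompositions form a convex set on which $J$ is linear. It is therefore enough to find one with $J>0$ and one with $J<0$.

Put $d=b-3a$ and $\delta=S-\theta=\delta_0+O(1)>0$. Since $b>(1+\sqrt6)a$, we have $d\ge b/8$. Also
\begin{equation}\label{delta}
3\delta_0(d+4a)=d^2+4ad-2a^2,\qquad\text{so that}\qquad \delta_0\le d/3 .
\end{equation}
The coordinates of $\widehat\pi$ decrease by at least $1$ at each step.

\smallskip
\noindent\textit{A decomposition with $J>0$.} Take $t=0$, and let $p$ and $q$ be the positive and negative parts of $\widehat\pi$. This is admissible because $2A\le\theta\le S$, where the first inequality comes from (\ref{thetalow}). We have
$$
J=\tfrac12(\theta_0-a)^2-(b-\theta_0)^2+O(b).
$$
By (\ref{ident}), the quotient $(\theta_0-a)/(b-\theta_0)$ equals $(2b+a)/(b+2a)$. This is an increasing function of $b/a$, and its value at $b/a=1+\sqrt6$ is $\sqrt6-1>\sqrt2$. Since $b-\theta_0\ge b/6$, we get $J>0$ for large $b$.

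\smallskip
\noindent\textit{A decomposition with $J<0$.} Let $L=\min\{S-2A,\,a\}$ and
$$
t=\frac12\sum_{i,j\ge0,\ i+j<L}T_{A+i,A+j}\ \in\ \cC .
$$
The non-zero coordinates of $t$ are $t_{A+k}=L-k$ and $t_{2A+k}=-\frac12(k+1)$ for $0\le k<L$. Note that $A+L\le 2A-1$ and $2A+L\le S$. Define $q$ on $[2A,B]$ by
$$
q_w=\min\{\tfrac12(w-2A+1),\,\delta\}\quad(2A\le w\le S),\qquad q_w=-\widehat\pi_w\quad(S<w\le B),
$$
and put $p=\widehat\pi-t+q$.

Since $q_S\le\delta<q_{S+1}$, the vector $q$ is non-decreasing. Clearly $p$ vanishes beyond $S$. Consider a step from $w$ to $w+1$ inside $[A,S]$. If $w+1<2A$, then $q$ is zero and $-t$ rises by at most $1$. If $w+1\ge2A$, then each of $-t$ and $q$ rises by at most $\frac12$. So $p$ is non-increasing. Finally, $S-2A=d+O(1)\ge2\delta$ for large $b$, by (\ref{delta}). Hence $q_S=\delta$ and $p_S=0$, so $p\geq0$ and the decomposition is admissible.

Now $J=|\widehat\pi|-|t|-|q|$. With $L_0=\min\{d,a\}$ we have
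\begin{align*}
|\widehat\pi|&=\tfrac12(\theta_0-a)^2-\tfrac12(b-\theta_0)^2+O(b),\\
|t|&=\tfrac14L_0^2+O(b),\\
|q|&=(\delta_0d-\delta_0^2)+\tfrac12\big((b-\theta_0)^2-\delta_0^2\big)+O(b).
\end{align*}
We substitute $\theta_0-a=d+a-\delta_0$ and $b-\theta_0=a+\delta_0$, and use (\ref{delta}). This gives
$$
J=\tfrac14(d^2-L_0^2)-\delta_0\big(\tfrac54d-\delta_0\big)+O(b).
$$

If $d\le a$, then $L_0=d$ and $J\le-\frac{11}{12}\delta_0d+O(b)$. This is negative for large $C_0$, because $\delta_0\ge C_0/3$ and $d\ge b/8$.

If $d>a$, put $z=a/d\in(0,1)$. By (\ref{delta}),
$$\frac{\delta_0}{d}=\frac13-\varepsilon,\qquad\text{where}\quad \varepsilon=\frac{2z^2}{3(1+4z)}\le\frac2{15}.$$
The main term of $J$, divided by $d^2$, is then
$$
-\frac1{18}-\frac{z^2}4+\varepsilon\Big(\frac7{12}+\varepsilon\Big)
\le-\frac1{18}-\frac{z^2}4+\frac{3\varepsilon}4
=-\frac1{18}+\frac{z^2(1-4z)}{4(1+4z)}\le-\frac1{18}+\frac1{64}.
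$$
Again $J<0$ for large $b$.
\end{proof}

It remains to exhibit an algebra whose structure constants are all non-zero. In the Witt algebra, with brackets $[Y_i,Y_j]=(j-i)Y_{i+j}$, the vectors $Y_1$ and $Y_i$ with $i\ge a$ span a subalgebra. Let $\wg(a,b)$ be its quotient by the span of the $Y_i$ with $i>b$. After rescaling the basis, $\wg(a,b)$ belongs to $\cA(a,b)$, and $c_{uv}\ne0$ for all $u\ne v$ with $u+v\le b$. Proposition \ref{upper} and Lemmas \ref{crit}, \ref{smooth} and \ref{incone} now give our second main result.

\begin{theorem}\label{thmthreshold}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item If $a>n/\sqrt6+Cn^{1/3}$, no algebra of dimension $n$ in a class $\cA(a,b)$ is an Einstein nilradical. If $a>n/\sqrt6+Cn^{1/2}$, the same holds for the classes $\cB(a,b)$.
\item If $3\le a\le n/\sqrt6-C$ and $b=a+n-2$, then every algebra in $\cA(a,b)$ with $c_{uv}\neq 0$ for all $a\le u<v$, $u+v\le b$, is an Einstein nilradical. In particular, $\wg(a,b)$ is one.
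\end{enumerate}
\end{theorem}

\begin{remark}
That $\wg(2,n)$ is an Einstein nilradical was proved by Nikolayevsky \cite{N1}. Theorem \ref{thmthreshold} does not decide the degrees in the window of width $O(n^{1/3})$ between its two bounds for $\cA(a,b)$. It also makes no claim of existence in $\cB(a,b)$.
\end{remark}

\section{Applications}\label{secapp}

\subsection{Eigenvalue types}

After scaling, the derivation attached to a nilsoliton has coprime positive integer eigenvalues \cite{H}. These form the \textit{eigenvalue type} of the corresponding Einstein solvmanifold. By Lemma \ref{param}(\ref{par3}), an Einstein nilradical in $\cA(a,b)$ has type
\begin{equation}\label{type}
(1<a<a+1<\dots<b),
\end{equation}
with all multiplicities equal to $1$. In dimension $n$ there are $n-4$ classes $\cA(a,b)$, one for each $a\in[2,n-3]$. Theorem \ref{thmthreshold} tells us how many of them are realized.

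\begin{corollary}
Among the $n-4$ classes $\cA(a,b)$ of dimension $n$, the number whose type \textup{(\ref{type})} is realized by an Einstein nilradical in the class is $n/\sqrt6+O(n^{1/3})$. For each $\varepsilon>0$ and all large $n$, the type is realized if $b/a\ge1+\sqrt6+\varepsilon$, and it is not realized if $b/a\le1+\sqrt6-\varepsilon$.
\end{corollary}

\subsection{Large families without nilsolitons}

Theorem \ref{thmthreshold} shows that the failure of finiteness is not limited to curves.

\begin{corollary}
For all large $n$, there is a family of pairwise non-isomorphic $\NN$-graded filiform Lie algebras of dimension $n$, parametrized by a real projective space of dimension at least $\lfloor(n-5)/4\rfloor$, that contains no Einstein nilradical.
\end{corollary}

\begin{proof}
Take $a=\lceil(n-2)/2\rceil$ and $b=a+n-2$. Then $b-a\le2a$, so by Lemma \ref{param} every $\lambda\ne0$ defines an algebra in $\cA(a,b)$, and two of these are isomorphic only if their vectors $\lambda$ are proportional. The number of coordinates of $\lambda$ is $\lfloor(n-1-a)/2\rfloor\ge\lfloor(n-1)/4\rfloor$. Since $1/2>1/\sqrt6$, Theorem \ref{thmthreshold} applies when $n$ is large.
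\end{proof}

\section{Appendix}

We recall the result on couplings that was used in Lemma \ref{incone}. A continuous analogue is due to Wang and Wang \cite{WW}.

\begin{theorem}[Pebody \cite{Pe}]\label{pebody}
Let $\mu_1,\mu_2,\mu_3$ be non-increasing probability distributions on $\{0,1,\dots,\ell\}$ whose means add up to $\ell$. Then there are random variables $Z_1,Z_2,Z_3$ with these distributions such that $Z_1+Z_2+Z_3=\ell$ almost surely.
\end{theorem}

\begin{corollary}\label{coupling}
Let $A\geq1$ and $B\ge2A$ be integers. Let $p\ge0$ be supported and non-increasing on $[A,B-A]$, and let $q\ge0$ be supported and non-decreasing on $[2A,B]$. Suppose that
$$
\sum_wp_w=2\sum_wq_w>0,\qquad\sum_ww\,p_w=\sum_ww\,q_w .
$$
Then $p-q$ is a non-negative combination of the vectors $T_{uv}$ with $u,v\ge A$ and $u+v\le B$, where $u=v$ is allowed.
\end{corollary}

\begin{proof}
Let $m=\sum q_w$ and $\ell=B-2A$. For $0\le k\le\ell$, put
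$$\mu_1(k)=\mu_2(k)=\frac{p_{A+k}}{2m},\qquad\mu_3(k)=\frac{q_{B-k}}{m}.$$
These are non-increasing probability distributions. By the second hypothesis, their means add up to $B-2A$. Take $Z_1,Z_2,Z_3$ as in Theorem \ref{pebody}, and let $U=A+Z_1$ and $V=A+Z_2$. Then $U+V=B-Z_3$, and $p-q$ is $m$ times the expected value of $T_{UV}$.
\end{proof}

\end{document}
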